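\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\riem}{{\hat{\CC}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}

\title[Brolin-Lyubich measure and spherical area]
{Computing Brolin-Lyubich Measure from Spherical Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binder, Braverman, Rojas and Yampolsky proved that the measure of maximal
entropy of a rational map $R:\riem\to\riem$ of degree $d\geq 2$ can be computed
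from the coefficients of $R$. We give a short direct proof. One integration by
parts shows that the normalized pullback of spherical area by $R^m$ lies within
$4Kd^{-m/2}$ of this measure, where $K$ is read off the coefficients. It then
remains to sample an explicit density on a grid. The same algorithm runs in
exponential time for every $R$.
\end{abstract}

\maketitle

\section{Foreword}

This note gives a simpler proof of the main theorem of \cite{BBRY}. We first
recall the question that theorem answers, then state the results and explain
where the argument comes from.

\subsection*{Drawing a Julia set, and weighing it}
Under a rational map $R$ of degree $d\geq 2$, the iterated preimages of a
typical point accumulate on the Julia set. They are distributed there according
to the {\it Brolin-Lyubich measure} $\lambda_R$. A numerical experiment may aim
at either the set or the measure. The first aim can be out of reach: Braverman
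and Yampolsky \cite{BY} found computable quadratic polynomials whose Julia sets
no algorithm can draw to arbitrary precision. The obstacle is to know when an
approximation has become good enough. For the measure, this obstacle can always
be overcome:

\medskip
\noindent
{\bf Theorem A} (\cite{BBRY}){\bf.} {\it One algorithm computes the
Brolin-Lyubich measure of every rational map of degree at least two, given access
to its coefficients.}

\medskip
\noindent
The precise statement is Theorem~\ref{main}. In \cite{BBRY} an exponential bound
on the running time is obtained by a second method, with a separate algorithm
for each map. Here no second method is needed:

\medskip
\noindent
{\bf Theorem B.} {\it The algorithm constructed for Theorem A reaches precision
$2^{-n}$, $n\geq 1$, in time at most $2^{cn}$, where $c$ depends only on the
coefficients of $R$.}

\medskip
\noindent
The third theorem of \cite{BBRY}, on harmonic measure of general domains, is a
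separate matter which we do not discuss.

\subsection*{Earlier proofs, and the idea of this one}
The proof of Theorem A in \cite{BBRY} works by elimination. It uses the
uniqueness of the balanced measure, rejects unbalanced measures by tests on
univalent inverse branches obtained from Koebe's theorem, and stops by the
effective compactness of the space of measures. Critical points need additional
care in this scheme: for a polynomial, the Dirac mass at $\infty$ is invariant
and passes the test on every disk of univalence. The method has been extended to
equilibrium states in \cite{BHLZ,BHLS}; the latter paper also treats atoms at
singular points, and adds an approach through topological pressure. For surveys
see \cite{RY,BW}. The time bound of \cite{BBRY} rests instead on the
equidistribution rates of Drasin and Okuyama \cite{DO} and of Dinh and Sibony
\cite{DS10} for the preimages of a point.

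We use none of these tools. We pull back the area of the sphere rather than a
point. All the approximating measures are then smooth, critical and exceptional
points play no role, and the error is bounded by an explicit geometric series.
The only fact taken from dynamics is the limit \eqref{def-lambda} which defines
$\lambda_R$.

The analytic ingredients are classical. The potential $u$ below, and the
telescoping series built from it, come from the construction of the Green
function by Hubbard and Papadopol \cite{HP} and by Forn{\ae}ss and Sibony
\cite{FS}; see \cite[\S 3]{Duj} for an exposition. Working with first
derivatives, which gives the rate $d^{-m/2}$ for Lipschitz test functions, is in
the spirit of Dinh and Sibony \cite{DS06}, and the use of Cauchy-Schwarz is the
length-area argument of Ahlfors \cite{Ahl}. We claim no novelty for such
estimates. Our observation is that the constant in one of them is computable
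from the coefficients, and that this is enough for both theorems.

\section{Rational maps and spherical area}

\subsection{Calculus on the Riemann sphere}
We identify $\riem$ with the unit sphere in $\RR^3$, whose metric is
$2|dz|/(1+|z|^2)$. Distances, gradients and the Laplacian refer to this metric,
so that for a smooth real function $v$,
$$|\nabla v|=(1+|z|^2)\,|\partial_z v|,\qquad
\Delta v=(1+|z|^2)^2\,\partial_z\partial_{\bar z}v.$$
Let $\sigma$ be the spherical area, normalized to have mass one.

Throughout, $R=P/Q$, where $P$ and $Q$ have no common zero and
$\max(\deg P,\deg Q)=d\geq 2$. Set $H=|P|^2+|Q|^2$. The norm of the derivative
of $R$ in the spherical metric is
$$R^\#=\frac{|P'Q-PQ'|\,(1+|z|^2)}{H}.$$
Since $R$ is holomorphic, its Jacobian is $(R^\#)^2$, and
\begin{equation}\label{chain}
|\nabla(v\circ R)|=R^\#\cdot|\nabla v|\circ R,\qquad
\Delta(v\circ R)=(R^\#)^2\cdot(\Delta v)\circ R.
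\end{equation}
The same holds for each iterate $R^m$. Two functions will be used:
$$\rho=\frac{(R^\#)^2}{d}\qquad\text{and}\qquad
u=\frac1d\log H-\log(1+|z|^2).$$
The rotation $z\mapsto 1/z$ turns $R^\#$, $\rho$ and $u$ into the same
expressions built from the polynomials $z^dP(1/z)$ and $z^dQ(1/z)$, which again
have no common zero. Thus $\rho$ and $u$ are smooth on all of $\riem$.
Differentiation gives
$$\partial_z\partial_{\bar z}\log H
=\frac{H\,(|P'|^2+|Q'|^2)-|P'\bar P+Q'\bar Q|^2}{H^2}
=\frac{|P'Q-PQ'|^2}{H^2}.$$
Hence $\Delta\log H=(R^\#)^2$ on $\CC$, and likewise $\Delta\log(1+|z|^2)=1$.
Therefore
\begin{equation}\label{poisson}
\Delta u=\rho-1\quad\text{on }\riem.
\end{equation}

\subsection{Brolin-Lyubich measure}
The Brolin-Lyubich measure \cite{Brolin,Lyubich,FLM} is the probability measure
$\lambda_R$ such that, for every continuous $f$ and all but at most two points
$z\in\riem$,
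\begin{equation}\label{def-lambda}
\frac1{d^m}\sum_{w\in R^{-m}(z)}f(w)\underset{m\to\infty}{\longrightarrow}
\int f\,d\lambda_R,
\end{equation}
preimages being counted with multiplicity. No rate of convergence in
\eqref{def-lambda} is assumed. Set
\begin{equation}\label{def-rho}
\rho_m=\frac{\big((R^m)^\#\big)^2}{d^m}=\prod_{k=0}^{m-1}\rho\circ R^k,
\qquad \mu_m=\rho_m\,\sigma.
\end{equation}
By change of variables, $\int f\,d\mu_m$ is the integral of the left-hand side
of \eqref{def-lambda} against $d\sigma(z)$. So $\mu_m$ is a probability measure,
and by dominated convergence
\begin{equation}\label{limit}
\int f\,d\mu_m\underset{m\to\infty}{\longrightarrow}\int f\,d\lambda_R.
\end{equation}

\section{Computability}

\subsection{Computing a measure}
Our conventions are those of \cite{BBRY}. An {\it oracle} for a point of
$\CC^{2d+2}$ supplies rational approximations to it with any requested accuracy.
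The {\it Wasserstein-Kantorovich distance} between probability measures on
$\riem$ is
$$W_1(\mu,\nu)=\sup_f\left|\int f\,d\mu-\int f\,d\nu\right|,$$
where $f$ ranges over the $1$-Lipschitz functions. Smooth $f$ suffice, since
averaging over small rotations smooths a function without increasing its
Lipschitz constant.

\begin{defn}
An algorithm {\it computes} $\mu$ if on input $n\in\NN$ it outputs a finite
rational convex combination $\nu$ of Dirac masses at points of $\QQ+i\QQ$ with
$W_1(\mu,\nu)<2^{-n}$.
\end{defn}

\subsection{Sampling a density}
Cut the sphere into $\ell$ horizontal zones of equal height, and cut again along
$\ell$ equally spaced meridians. By Archimedes' theorem the resulting $N=\ell^2$
cells $C_1,\ldots,C_N$ have equal areas. Each has diameter at most
$$2\arcsin(\ell^{-1/2})+2\pi/\ell\leq 10/\sqrt\ell.$$
Choose a rational point $z_j\in C_j$, for instance by rounding the central point
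of the cell to $O(\log\ell)$ binary digits.

\begin{lem}\label{sample}
Let $\mu=g\sigma$ be a probability measure, and let $0<\ve\leq 1/2$. Suppose
that the cells have diameter at most $\ve$, and that $r_j\geq 0$ satisfy
$|g-r_j|\leq\ve$ on $C_j$. Then the measure
$\nu=\sum r_j\delta_{z_j}/\sum r_j$ satisfies $W_1(\mu,\nu)\leq 9\ve$.
\end{lem}

\begin{proof}
Let $f$ be $1$-Lipschitz. Subtracting a constant, assume that $\int f\,d\mu=0$.
Then $f$ vanishes somewhere, so $|f|\leq\pi$. On $C_j$ we have
$|r_jf(z_j)-gf|\leq\pi\ve+\ve g$. Integrating and summing over the cells gives
$|N^{-1}\sum r_jf(z_j)|\leq(\pi+1)\ve$. Also $N^{-1}\sum r_j\geq1-\ve\geq1/2$.
Hence $|\int f\,d\nu|\leq 2(\pi+1)\ve<9\ve$.
\end{proof}

\section{Computing the Brolin-Lyubich measure}

\subsection{Two preliminaries}
The first replaces \eqref{limit} with an explicit bound. It is the heart of the
proof.

\begin{prop}\label{rate}
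If $|\nabla u|\leq K$ on $\riem$, then $W_1(\mu_m,\lambda_R)\leq 4Kd^{-m/2}$ for
all $m\geq 0$.
\end{prop}

\begin{proof}
By \eqref{chain}, \eqref{poisson} and \eqref{def-rho},
$$\Delta(u\circ R^k)=d^k\rho_k\,(\rho\circ R^k-1)=d^k(\rho_{k+1}-\rho_k),
\qquad |\nabla(u\circ R^k)|\leq Kd^{k/2}\sqrt{\rho_k}.$$
Let $f$ be smooth with $|\nabla f|\leq1$. Integration by parts gives
$$\left|\int f\,d\mu_{k+1}-\int f\,d\mu_k\right|
=\frac1{d^{k}}\left|\int\nabla f\cdot\nabla(u\circ R^k)\,d\sigma\right|
\leq \frac{K}{d^{k/2}}\int\sqrt{\rho_k}\,d\sigma.$$
The last integral is at most $1$ by Cauchy-Schwarz, because
$\int\rho_k\,d\sigma=1$. Now sum over $k\geq m$, using \eqref{limit} and
$\sum_{k\geq0}d^{-k/2}\leq(1-2^{-1/2})^{-1}<4$.
\end{proof}

The second is routine.

\begin{lem}\label{constant}
From $d$ and an oracle for the coefficients of $P$ and $Q$, one can compute an
integer $K\geq2$ which bounds $|\nabla u|$, $R^\#$, $\rho$ and $|\nabla\rho|$ on
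$\riem$.
\end{lem}

\begin{proof}
In view of the rotation $z\mapsto1/z$, it is enough to treat the disk
$|z|\leq1$. There each of the four functions has the form $|A(z,\bar z)|/H^3$,
for a polynomial $A$ obtained explicitly from $P$ and $Q$. The sizes of the
coefficients give an upper bound for $|A|$, and a Euclidean Lipschitz constant
$L$ for $H$, on the disk. It remains to bound $H$ from below. For
$t=1,\frac12,\frac14,\ldots$ evaluate $H$ with error at most $t$ on a Euclidean
$t$-net of the disk, and stop when all the values exceed $(L+2)t$. This happens
at the latest when $(L+3)t<\min H$, and it certifies that $H>t$ on the disk.
\end{proof}

\subsection{Proof of Theorem A}
In precise terms, we have to prove:

\begin{thm}\label{main}
There is an algorithm which takes $d\geq2$, $n\in\NN$, and an oracle for the
$2d+2$ coefficients of a rational map $R=P/Q$ of degree $d$, and outputs a
finite rational convex combination $\nu$ of Dirac masses at rational points with
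$W_1(\nu,\lambda_R)<2^{-n}$.
\end{thm}

\begin{proof}
Set $\ve=2^{-n-4}$. The algorithm is as follows.
\begin{enumerate}
\item Compute $K$ as in Lemma~\ref{constant}, and the least $m\geq 0$ with
$4Kd^{-m/2}\leq\ve$.
\item Set $\eta=\ve K^{-2m}/2$, and form the grid with $\ell=100/\eta^2$. Its
cells have diameter at most $\eta$.
\item Using the product \eqref{def-rho}, compute rationals $r_j\geq0$ with
$|r_j-\rho_m(z_j)|\leq\ve/2$.
\item Output $\nu=\sum r_j\delta_{z_j}/\sum r_j$.
\end{enumerate}
By \eqref{chain} and the product rule,
$$|\nabla\rho_m|\leq K^{m-1}\sum_{k=0}^{m-1}K^{k+1}\leq K^{2m}.$$
Hence $|\rho_m-r_j|\leq K^{2m}\eta+\ve/2=\ve$ on $C_j$. By Lemma~\ref{sample}
and Proposition~\ref{rate},
$$W_1(\nu,\lambda_R)\leq W_1(\nu,\mu_m)+W_1(\mu_m,\lambda_R)
\leq 9\ve+\ve<2^{-n}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem B}
Fix the coefficients; the implied constants depend only on them. The computation
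of $K$ does not involve $n$. Thus $m=O(n)$ and $\log(1/\eta)=O(n)$, and there
are $\ell^2=2^{O(n)}$ cells. It suffices to find each $r_j$, as a dyadic
rational, in time polynomial in $n$.

Starting from $w_0=z_j$, compute points with
$\dist(w_{k+1},R(w_k))\leq\eta$, and dyadic rationals $a_k\in[0,K]$ with
$|a_k-\rho(w_k)|\leq\eta$, for $0\leq k<m$. Each step evaluates a fixed formula
in one of the disks $|z|\leq1$ or $|1/z|\leq1$, where the corresponding $H$ is
bounded below. So $O(n)$ binary digits and polynomial time suffice. Since $R$
and $\rho$ are $K$-Lipschitz and $K\geq 2$, induction gives
$$\dist(w_k,R^k(z_j))\leq(K^k-1)\eta,\quad\text{and so}\quad
|a_k-\rho(R^k(z_j))|\leq K^{k+1}\eta.$$
The product $r_j=a_0\cdots a_{m-1}$ therefore differs from $\rho_m(z_j)$ by at
most
$$K^{m-1}\sum_{k=0}^{m-1}K^{k+1}\eta\leq K^{2m}\eta=\ve/2,$$
as step (3) requires. The total running time is $2^{O(n)}$. \qed

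\end{document}
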